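\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\neg}{{\sim}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DN}{\mathbb{DN}}
\newcommand{\SDM}{\mathbb{SDM}}
\newcommand{\OC}{\mathbb{O}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Lb}{\boldsymbol{\varOmega}}
\newcommand{\Cg}{\operatorname{Cg}}

\begin{document}

\title[Finitely axiomatizable logics of lattices with negation]{A characterization of the finitely axiomatizable logics of distributive lattices with negation}
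\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine when the order-preserving logic of a variety of distributive lattices with negation has a finite Hilbert calculus. This happens exactly when the variety is finitely based and has term finite principal congruences, a property that here amounts to a uniform bound on depth in the dual spaces. The first description holds for every variety of finite type with a unital semilattice reduct. For distributive lattices with negation we also show that multiple-conclusion rules yield no further finitely axiomatizable order-preserving logics, and that local finiteness cannot replace the bound on depth. We obtain a parallel characterization for assertional logics. In particular, those of all distributive lattices with negation and of all Ockham algebras are not finitely based, while those of the Berman varieties are. For Ockham algebras both criteria reduce to the exclusion of finitely many explicit algebras, and are decidable from a finite equational basis. For distributive lattices with negation in general, both are $\Sigma^0_1$-complete.
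\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns two logics attached to a subvariety $\VV$ of the class $\DN$ of \emph{distributive lattices with negation}: the order-preserving logic $\vdash^\leq_\VV$, whose designated sets are the lattice filters, and the $\top$-assertional logic $\vdash^\top_\VV$, in which only the top element is designated. We ask when these logics are \emph{finitely based}, that is, axiomatized by finitely many Hilbert rule schemata.

The closest earlier work is that of Marcelino and Rivieccio~\cite{MR}. They proved that $\vdash^\leq_\VV$ is not finitely based when $\VV$ is $\DN$ or the variety $\OC$ of Ockham algebras, and more generally for certain varieties defined by $\neg$-balanced equations. They also proved that, if $\VV$ is contained in the variety $\SDM$ of semi-De Morgan algebras or in a Berman variety $\OC^m_n$, then $\vdash^\leq_\VV$ is finitely based if and only if $\VV$ is. They asked what separates the two kinds of behaviour, whether multiple-conclusion rules can repair the negative cases, and what happens for the assertional logics of $\DN$, $\OC$ and $\OC^m_n$. We answer these three questions.

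Our main result (Theorems~\ref{thm:main} and~\ref{thm:dn}) needs no assumption on $\VV\subseteq\DN$:
\begin{quote}
\emph{$\vdash^\leq_\VV$ is finitely based if and only if $\VV$ is finitely based and has term finite principal congruences.}
\end{quote}
This equivalence remains true for all varieties of finite type with a unital semilattice reduct. Within $\DN$, the condition on congruences can be read off the prime filters (we then call it \emph{finite depth}), and the same criterion governs finite multiple-conclusion calculi. Theorem~\ref{thm:top} is its counterpart for assertional logics.

One may hope for a simpler test. The positive cases of~\cite{MR} are all locally finite, but we exhibit a finitely based, locally finite variety whose order-preserving logic is not finitely based (Theorem~\ref{thm:lf}). In fact no decidable test exists: for both logics, finite axiomatizability is a $\Sigma^0_1$-complete property of finite equational presentations (Theorem~\ref{thm:und}). For Ockham algebras, on the other hand, we find such a test, and we show that the Berman varieties and their subvarieties are the only ones with a finitely based order-preserving logic (Theorem~\ref{thm:ock}).

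Several ingredients come from the literature. Term finite principal congruences were introduced, for the study of profinite algebras, by Clark, Davey, Freese and Jackson~\cite{CDFJ}. The idea that a finiteness condition on replacement \emph{suffices} to turn a finite equational basis into a finite Hilbert calculus is due to Herrmann and Rautenberg~\cite{HR}. The key point here is that such a condition is also \emph{necessary} (Lemma~\ref{lem:key}). A modal precedent is Dziobiak's criterion for the classical axiomatizability of normal extensions of $\mathsf T$~\cite{Dz}. We also use Celani's representation of $\DN$~\cite{Ce} and Urquhart's analysis of Ockham algebras~\cite{Ur1,Ur2}.

Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:gen} proves the general characterization, and Section~\ref{sec:dn} specializes it to $\DN$. Assertional logics are treated in Section~\ref{sec:top}, Ockham algebras in Section~\ref{sec:ock}, and undecidability in Section~\ref{sec:und}. We sum up in Section~\ref{sec:conc}.

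\section{Algebraic and logical preliminaries}
\label{sec:pre}

\subsection{Algebras}

All algebraic languages are finite. By a \emph{semilattice variety} we mean a variety whose language contains $\land$ and $\top$, possibly among other symbols, and in which $\land$ is a semilattice operation with unit $\top$. Filters contain $\top$, and prime filters are proper. A set \emph{separates} two elements if it contains exactly one of them.

A \emph{basic translation} of an algebra $\A$ is a unary map obtained by fixing all arguments but one of a basic operation. A \emph{translation of height $k$} is a composite of $k$ basic translations; for $k=0$ it is the identity.

\begin{definition}[cf.~\cite{CDFJ}]
A variety $\VV$ has \emph{term finite principal congruences} (TFPC) if there is $n<\omega$ such that, for all $\A\in\VV$ and $a,b\in A$, the principal congruence $\Cg(a,b)$ is generated, as an equivalence relation, by the pairs $\la t(a),t(b)\ra$ with $t$ a translation of height at most $n$.
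\end{definition}

This property clearly passes to subvarieties.

\begin{definition}
$\DN$ is the variety of bounded distributive lattices with a unary operation $\neg$ satisfying $\neg\bot\approx\top$ and $\neg(x\lor y)\approx\neg x\land\neg y$. Relative to $\DN$:
\begin{itemize}
\item $\SDM$ is defined by $\neg\top\approx\bot$, $\neg\neg(x\land y)\approx\neg\neg x\land\neg\neg y$ and $\neg\neg\neg x\approx\neg x$;
\item $\OC$ is defined by $\neg\top\approx\bot$ and $\neg(x\land y)\approx\neg x\lor\neg y$.
\end{itemize}
For $m\geq1$ and $n\geq 0$, the \emph{Berman variety} $\OC^m_n$ consists of the members of $\OC$ that satisfy $\neg^{2m+n}x\approx\neg^nx$.
\end{definition}

Our examples come from directed graphs. For a graph $W$, let $W^+\in\DN$ be the lattice of all sets of vertices, with
\[
\neg a:=\{w: \text{no successor of $w$ belongs to $a$}\}.
\]
In any subalgebra of $W^+$, the set $F_w:=\{a:w\in a\}$ is a prime filter. We shall use two evident facts. First, agreeing on a given successor-closed set of vertices is a congruence. Second, if $t$ is a translation of height at most $n$, then whether $w\in t(a)$ depends only on which of the vertices reachable from $w$ in at most $n$ steps lie in $a$.

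\subsection{Logics}

For background on logical matrices see~\cite{FJ}. Given a semilattice variety $\VV$, the logic $\vdash^\leq_\VV$ is defined by the matrices $\la\A,F\ra$ with $\A\in\VV$ and $F$ a filter, and $\vdash^\top_\VV$ by the matrices $\la\A,\{\top\}\ra$ with $\A\in\VV$. Both logics are finitary. For finite $\Gamma$, we have $\Gamma\vdash^\leq_\VV\phi$ if and only if $\VV\models\bigwedge\Gamma\leq\phi$.

A \emph{multiple-conclusion rule} is a pair $\frac{\Gamma}{\Delta}$ of finite sets of formulas. A matrix satisfies it if every valuation that designates all of $\Gamma$ designates some member of $\Delta$. Hilbert rules are those in which $\Delta$ is a singleton. A set $\Ru$ of rules \emph{axiomatizes} a single-conclusion logic $\vdash$ if $\vdash$ is the logic of all matrices that satisfy $\Ru$. By completeness, this agrees with the definition through derivations~\cite{SS}. The term \emph{finitely based}, applied to a logic, always refers to Hilbert rules.

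In a matrix $\la\A,D\ra$, write $a\equiv_n b$ if $D$ does not separate $t(a)$ and $t(b)$ for any translation $t$ of height at most $n$. Each $\equiv_n$ is a first-order definable equivalence relation. Their intersection is the \emph{Leibniz congruence} $\Lb(D)$, the largest congruence compatible with $D$. The quotient of the matrix by $\Lb(D)$ is its \emph{reduction}, and the matrix is \emph{reduced} if $\Lb(D)$ is the identity.

If $a\equiv_{n+1}b$, then $t(a)\equiv_n t(b)$ for every basic translation $t$. Hence
\begin{equation}\label{eq:stab}
{\equiv_n}=\Lb(D)\quad\text{if and only if}\quad {\equiv_n}={\equiv_{n+1}}.
\end{equation}
Moreover, $\equiv_n$ is the inverse image of the same relation on the reduction. In particular, ${\equiv_n}=\Lb(D)$ whenever the reduction has at most $n$ elements.

\begin{definition}
A class of matrices is \emph{bounded} if there is $n<\omega$ such that ${\equiv_n}=\Lb(D)$ in each of its members $\la\A,D\ra$.
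\end{definition}

A \emph{context} $C$ is a formula with a single hole, and $C[\phi]$ is the result of filling it with $\phi$. The following is well known.

\begin{lemma}\label{lem:red}
Let $\VV$ be a semilattice variety. The reduced models of $\vdash^\leq_\VV$ are the reduced matrices $\la\A,F\ra$ with $\A\in\VV$ and $F$ a filter. Those of $\vdash^\top_\VV$ are the reduced matrices $\la\A,\{\top\}\ra$ with $\A\in\VV$.
\end{lemma}

\begin{proof}
If $\VV\models\phi\approx\psi$, then $C[\phi]\dashv\vdash C[\psi]$ holds in both logics for every $C$. So the algebra of a reduced model lies in $\VV$. The usual rules for $\land$ and $\top$ make the designated set a filter. In $\vdash^\top_\VV$, the rules $p,C[p]\vdash C[\top]$ and $p,C[\top]\vdash C[p]$ force each designated element to be $\top$.
\end{proof}

\section{Finitely based order-preserving logics}
\label{sec:gen}

Call a logic \emph{idempotent} if $C[p]\dashv\vdash C[p\land p]$ for every context $C$. This includes all the logics just defined, and all their extensions. The next lemma says that a finite calculus can replace $p$ by $p\land p$ at every depth only if a bounded depth already accounts for all replacements.

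\begin{lemma}\label{lem:key}
Let $\Ru$ be a finite set of multiple-conclusion rules that axiomatizes an idempotent logic. Then the class of matrices satisfying $\Ru$ is bounded.
\end{lemma}

\begin{proof}
Let $n$ bound the nesting of connectives in the formulas of $\Ru$. Suppose that $\la\A,D\ra$ satisfies $\Ru$ and that $a\equiv_nb$. By idempotency $\la a,a\land a\ra\in\Lb(D)$, so $a\land a\equiv_n b$.

Let $t$ be an arbitrary translation. Choose a context $C$, whose arguments off the path to the hole are variables other than $p$ and $q$, and a valuation $h$ such that
\[
h(p)=a,\qquad h(q)=b,\qquad h(C[p])=t(a),\qquad h(C[q])=t(b).
\]
For a formula $\phi$, let $\phi^\circ$ result from replacing each occurrence of $p\land p$ in $\phi$ by $q$. Put $T:=\{\phi:h(\phi^\circ)\in D\}$. We claim that $\la\Fm,T\ra$ satisfies $\Ru$, where $\Fm$ is the formula algebra.

Given a substitution $\sigma$, let $\tau$ be the substitution sending each variable $x$ to $\sigma(x)^\circ$. Let $\phi$ be a premiss or a conclusion of a rule in $\Ru$. An occurrence of $p\land p$ in $\sigma(\phi)$ either lies inside some $\sigma(x)$ or has its main connective in $\phi$. Thus $\sigma(\phi)^\circ$ is obtained from $\tau(\phi)$ by replacing by $q$ some disjoint occurrences of $p\land p$, each lying under fewer than $n$ connectives. Making these replacements one at a time and using $a\land a\equiv_nb$, we get
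\[
\sigma(\phi)\in T\quad\text{if and only if}\quad h(\tau(\phi))\in D.
\]
Since $h\circ\tau$ is a valuation in a matrix that satisfies $\Ru$, the claim follows.

By idempotency, $C[p]\in T$ if and only if $C[p\land p]\in T$. Now $C[p]^\circ=C[p]$ and $C[p\land p]^\circ=C[q]$, so $D$ does not separate $t(a)$ and $t(b)$. As $t$ was arbitrary, $\la a,b\ra\in\Lb(D)$.
\end{proof}

A routine use of compactness shows that a finitary logic is finitely based exactly when the class of \emph{all} its models is finitely axiomatizable (see~\cite{CMR} for results of this kind). The lemma allows us to pass to reduced models, which is where the variety appears.

\begin{theorem}\label{thm:red}
A finitary idempotent logic is finitely based if and only if the class of its reduced models is axiomatized by a single first-order sentence.
\end{theorem}

\begin{proof}
Let $\Ru$ be a finite calculus for the logic, and take $n$ from Lemma~\ref{lem:key}. The reduced models are then the matrices that satisfy $\Ru$ and in which $\equiv_n$ is the identity.

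Conversely, let $\Phi$ axiomatize the reduced models. The set $\{\Phi,\ x\neq y\}\cup\{x\equiv_ny:n<\omega\}$ is unsatisfiable. By compactness, some $\equiv_n$ is the identity in all reduced models. Let $\Psi$ be the conjunction of the sentence ``${\equiv_n}={\equiv_{n+1}}$'' with the result of replacing equality by $\equiv_n$ in $\Phi$. A matrix is a model of the logic if and only if its reduction is, hence, by~\eqref{eq:stab}, if and only if it satisfies $\Psi$. So $\Psi$ is equivalent to the set of all Hilbert rules of the logic. By compactness it is equivalent to finitely many of them, and these axiomatize the logic.
\end{proof}

The equivalence of TFPC with the finite determination of all syntactic congruences is proved in~\cite{CDFJ}. We need to know that filters are enough.

\begin{lemma}\label{lem:tfpc}
For a semilattice variety $\VV$, the following are equivalent:
\begin{enumerate}[(i)]
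\item $\VV$ has TFPC.
\item The class of all matrices $\la\A,D\ra$ with $\A\in\VV$ is bounded.
\item The class of all matrices $\la\A,F\ra$ with $\A\in\VV$ and $F$ a filter is bounded.
\end{enumerate}
If $\VV\subseteq\DN$, one may restrict (iii) to prime filters.
\end{lemma}

\begin{proof}
If $n$ witnesses TFPC and $a\equiv_nb$, then $\Cg(a,b)$ is compatible with $D$. Thus (i) implies (ii), which trivially implies (iii).

Assume (iii), with bound $n$, and let $a,b\in A$. Let $\theta$ be the equivalence relation generated by the pairs $\la t(a)\land c,t(b)\land c\ra$, for $c\in A$ and $t$ of height at most $n$. It is a semilattice congruence contained in $\Cg(a,b)$. If $\la u,v\ra\notin\theta$, then some filter $F$ compatible with $\theta$ separates $u$ and $v$. In $\la\A,F\ra$ we have $a\equiv_nb$, so $\Cg(a,b)\subseteq\Lb(F)$ and $\la u,v\ra\notin\Cg(a,b)$. Hence $\theta=\Cg(a,b)$, and $n+1$ witnesses TFPC.

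For $\VV\subseteq\DN$, use instead the pairs $\la(t(a)\land c)\lor d,(t(b)\land c)\lor d\ra$. Then $\theta$ is a lattice congruence, so $F$ may be chosen prime.
\end{proof}

\begin{theorem}\label{thm:main}
For a semilattice variety $\VV$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\vdash^\leq_\VV$ is finitely based.
\item $\VV$ is finitely based and has TFPC.
\end{enumerate}
When they hold, a finite Hilbert calculus for $\vdash^\leq_\VV$ can be computed from any finite equational basis of $\VV$.
\end{theorem}

\begin{proof}
Let $\Ru$ be a finite calculus for $\vdash^\leq_\VV$. By Lemmas~\ref{lem:key} and~\ref{lem:tfpc}, $\VV$ has TFPC. As in~\cite{MR}, let $\WW\supseteq\VV$ be defined by the unital semilattice laws and the inequalities $\bigwedge\Gamma\leq\phi$ for $\frac{\Gamma}{\phi}\in\Ru$. The rules of $\Ru$ hold in $\vdash^\leq_\WW$, so the two sides of each equation of $\VV$ are interderivable in $\vdash^\leq_\WW$. Hence $\WW=\VV$, and $\VV$ is finitely based.

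Assume (ii), and take a bound $n$ as in Lemma~\ref{lem:tfpc}(iii). By Lemma~\ref{lem:red}, the reduced models are axiomatized by a basis of $\VV$, the filter axioms, and the sentence saying that $\equiv_n$ is the identity. So Theorem~\ref{thm:red} gives (i).

To compute a calculus, first search for an $n$ and a first-order proof of ``${\equiv_n}={\equiv_{n+1}}$'' from the basis and the filter axioms. This yields the sentence $\Psi$ of Theorem~\ref{thm:red}. Then enumerate the rules of $\vdash^\leq_\VV$ and search for a proof of $\Psi$ from finitely many of them.
\end{proof}

\section{The order-preserving logics of subvarieties of $\DN$}
\label{sec:dn}

Let $P$ be a prime filter of $\A\in\DN$. Then $I_P:=\{a:\neg a\in P\}$ is an ideal. We denote by $S(P)$ the set of filters that are maximal among those disjoint from $I_P$. They are prime, and are the maximal successors of $P$ in the dual space of~\cite{Ce}. We have:
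\begin{enumerate}[(S1)]
\item $\neg a\in P$ if and only if $a$ belongs to no member of $S(P)$.
\item If $Q\in S(P)$, $a\in Q$ and $b\notin Q$, then there is $c$ such that $\neg(a\land c)\notin P$ and $\neg(b\land c)\in P$.
\end{enumerate}
The first follows from Zorn's lemma. For the second, the maximality of $Q$ gives $c\in Q$ with $b\land c\in I_P$.

For a set $Y$ of prime filters, put $S^0(Y):=Y$ and $S^{k+1}(Y):=\bigcup\{S(P):P\in S^k(Y)\}$. We write $S^k(P)$ for $S^k(\{P\})$.

\begin{definition}\label{def:depth}
A set $Y$ of prime filters has \emph{depth at most $n$} if any two elements separated by a member of $\bigcup_{k<\omega}S^k(Y)$ are separated by a member of $\bigcup_{k\leq n}S^k(Y)$. A variety $\VV\subseteq\DN$ has \emph{finite depth} if there is $n$ such that $\{P\}$ has depth at most $n$ for every prime filter $P$ of every member of $\VV$.
\end{definition}

In topological terms, the points reachable in at most $n$ steps are to be dense, in the Priestley topology, among all reachable points.

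\begin{lemma}\label{lem:depth}
Let $P$ be a prime filter of $\A\in\DN$, and let $a,b\in A$.
\begin{enumerate}[(i)]
\item If $P$ separates $t(a)$ and $t(b)$, where $t$ has height at most $n$, then a member of $\bigcup_{k\leq n}S^k(P)$ separates $a$ and $b$.
\item If a member of $S^k(P)$ separates $a$ and $b$, then $P$ separates $t(a)$ and $t(b)$ for some $t$ of height $2k$.
\end{enumerate}
Consequently, a subvariety of $\DN$ has TFPC if and only if it has finite depth.
\end{lemma}

\begin{proof}
A prime filter that separates $a\land c$ and $b\land c$, or $a\lor c$ and $b\lor c$, separates $a$ and $b$. If it separates $\neg a$ and $\neg b$, then by (S1) one of its $S$-successors separates $a$ and $b$. Induction gives (i), and iterating (S2) gives (ii). Thus finite depth is equivalent to the boundedness of the matrices $\la\A,P\ra$, and Lemma~\ref{lem:tfpc} applies.
\end{proof}

\begin{lemma}\label{lem:mc}
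Let $\Ru$ be a set of multiple-conclusion rules axiomatizing an extension $\vdash$ of $\vdash^\leq_\DN$. Then $\Gamma\vdash\bigvee\Delta$ for each $\frac{\Gamma}{\Delta}\in\Ru$. Hence every model $\la\A,P\ra$ of $\vdash$, with $\A\in\DN$ and $P$ a prime filter, satisfies $\Ru$.
\end{lemma}

\begin{proof}
Each matrix satisfying $\Ru$ is a model of $\vdash$, and $\delta\vdash\bigvee\Delta$ for $\delta\in\Delta$. This gives the first statement (with $\bigvee\emptyset=\bot$). The second follows by primeness.
\end{proof}

\begin{theorem}\label{thm:dn}
For a variety $\VV\subseteq\DN$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\vdash^\leq_\VV$ is finitely based.
\item $\vdash^\leq_\VV$ is axiomatized by finitely many multiple-conclusion rules.
\item $\VV$ is finitely based and has finite depth.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (i) implies (ii), and (iii) implies (i) by Lemma~\ref{lem:depth} and Theorem~\ref{thm:main}. Let $\Ru$ be as in (ii). By Lemmas~\ref{lem:mc} and~\ref{lem:key}, the matrices $\la\A,P\ra$ with $\A\in\VV$ and $P$ prime form a bounded class. So $\VV$ has finite depth.

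Let $\WW\subseteq\DN$ be defined by the inequalities $\bigwedge\Gamma\leq\bigvee\Delta$ for $\frac{\Gamma}{\Delta}\in\Ru$. Then $\VV\subseteq\WW$ by Lemma~\ref{lem:mc}. If $\A\in\WW$ and $P$ is prime, then $\la\A,P\ra$ satisfies $\Ru$, and so is a model of $\vdash^\leq_\VV$. Since prime filters separate distinct elements, $\A\in\VV$. Thus $\VV=\WW$ is finitely based.
\end{proof}

\begin{example}\label{ex:sdm}
The result of~\cite{MR} on subvarieties of $\SDM$ is recovered as follows. Semi-De Morgan algebras satisfy
\[
\neg(x\land y)\approx\neg(\neg\neg x\land y)\qquad\text{and}\qquad\neg(x\land y)\approx\neg\neg(\neg x\lor\neg y).
\]
Let $Q\in S(P)$. By (S2) and the first equation, $Q$ never separates $a$ and $\neg\neg a$. By the second, $Q':=\{a:\neg a\notin Q\}$ is a filter, so $S(Q)=\{Q'\}$. The same argument applies to $Q'$, and $Q''=Q$. Hence $S^3(P)=S(P)$, and the depth is at most $2$.
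\end{example}

Finite depth is not a consequence of local finiteness, even for finitely based varieties.

\begin{theorem}\label{thm:lf}
The variety $\mathbb L\subseteq\DN$ defined by
\begin{equation}\label{eq:L}
\neg(x\land\neg\top)\land\neg(y\land\neg x)\leq\neg y
\end{equation}
is locally finite, and $\vdash^\leq_{\mathbb L}$ is not finitely based.
\end{theorem}

\begin{proof}
Let $\A\in\mathbb L$ be generated by a finite set $G$. As a bounded lattice, $\A$ is generated by $G$ and the negations $\neg a$. By (S1), a prime filter $P$ is therefore determined by $G\cap P$ and $S(P)$. We show that sequences $P_0,\dots,P_l$ with $P_{i+1}\in S(P_i)$ have bounded length. Induction on the greatest length of such a sequence starting at $P$ then shows that there are finitely many prime filters, so $\A$ is finite.

First, if $\neg(a\land\neg\top)\in P$ and $Q\in S(P)$, then $\neg a\in Q$. Otherwise (S2), applied to $\top$ and $\neg a$, would contradict~\eqref{eq:L}. It follows that $\neg(a\land\neg\top)\in Q$ as well.

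For $0<i<l$, put $a_i:=\bigwedge(G\cap P_i)$. Suppose that $\neg(a_i\land\neg\top)\notin P_{i-1}$. Then some $Q\in S(P_{i-1})$ contains $a_i$ and $\neg\top$, and hence all negations. So $P_i\subseteq Q$, and $P_i=Q$ by maximality. This is impossible, because $\neg\top\in P_i$ makes $S(P_i)$ empty. Therefore $\neg(a_i\land\neg\top)\in P_{i-1}$. By the preceding paragraph, $\neg a_i\in P_j$ for $j\geq i$, and so $a_i\notin P_j$ for $j>i$. The sets $G\cap P_i$ with $0<i<l$ are thus distinct, and $l\leq2^{|G|}+1$.

For the second statement, take the graph with vertices $u_i,v_i$ ($i<\omega$) and edges $u_i\to u_{i+1}$ and $u_i\to v_i$. Let $\B$ consist of the sets that contain $v_i$ whenever they contain $u_{i+2}$ or $v_{i+1}$. Every negation contains all the $v_i$, so $\B$ is a subalgebra of the algebra of this graph. If $u_i\in\neg(a\land\neg\top)$, then $v_i\notin a$, so $u_{i+2},v_{i+1}\notin a$, and both successors of $u_i$ lie in $\neg a$. Hence $\B$ satisfies~\eqref{eq:L}.

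In the matrix $\la\B,F_{u_0}\ra$ we have $\neg\top\equiv_n\neg\top\cup\{u_{n+1}\}$. However, $c_i:=\{u_{i+1}\}\cup\{v_j:j<i\}$ belongs to $B$, and $u_i\in\neg(c_i\land a)$ if and only if $u_{i+1}\notin a$. Composing these translations for $i\leq n$ shows that the two elements are not $\Lb(F_{u_0})$-related. As $n$ is arbitrary, Lemma~\ref{lem:key} applies.
\end{proof}

\section{$\top$-assertional logics}
\label{sec:top}

Say that $\VV\subseteq\DN$ has \emph{finite depth at $\top$} if there is $n$ such that, in every member of $\VV$, the set of all minimal prime filters has depth at most $n$. Recall that the minimal prime filters are the complements of the maximal ideals. Thus each $a\neq\top$ is omitted by one of them, and a prime filter $P$ is minimal if and only if
\begin{equation}\label{eq:min}
\text{for every $a\in P$ there is $d\notin P$ with $a\lor d=\top$.}
\end{equation}

\begin{theorem}\label{thm:top}
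Let $\VV$ be a semilattice variety.
\begin{enumerate}[(i)]
\item $\vdash^\top_\VV$ is finitely based if and only if the class of those $\A\in\VV$ for which $\la\A,\{\top\}\ra$ is reduced is axiomatized by a single first-order sentence.
\item If $\VV$ is finitely based, then $\vdash^\top_\VV$ is finitely based if and only if the class $\{\la\A,\{\top\}\ra:\A\in\VV\}$ is bounded. For $\VV\subseteq\DN$, this class is bounded if and only if $\VV$ has finite depth at $\top$.
\item If $\vdash^\leq_\VV$ is finitely based, then so is $\vdash^\top_\VV$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) combines Lemma~\ref{lem:red} and Theorem~\ref{thm:red}. In (ii), boundedness is necessary by Lemma~\ref{lem:key}. It is sufficient by (i), since being reduced then means that a fixed $\equiv_n$ is the identity.

Let $\VV\subseteq\DN$. If $\{\top\}$ separates $a$ and $b$, so does a minimal prime filter. Conversely, if a minimal prime filter separates $a$ and $b$, then by~\eqref{eq:min} $\{\top\}$ separates $a\lor d$ and $b\lor d$ for some $d$. Lemma~\ref{lem:depth} now gives the rest of (ii). Item (iii) follows from (ii), Theorem~\ref{thm:main} and Lemma~\ref{lem:tfpc}.
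\end{proof}

Item (iii) was proved in~\cite{MR} for $\VV\subseteq\SDM$. Its converse fails, as Example~\ref{ex:conv} will show.

\section{The logics of Ockham algebras}
\label{sec:ock}

We use the representation of Urquhart~\cite{Ur1,Ur2}, including proofs of the facts we need. View $\omega$ as a graph with edges $i\to i+1$, so that $\omega^+\in\OC$. For a prime filter $P$ of $\A\in\OC$, the set $gP:=\{a:\neg a\notin P\}$ is a prime filter, and $S(P)=\{gP\}$. The \emph{orbit} of $P$ is $\{g^iP:i<\omega\}$. The map
\[
h_P(a):=\{i<\omega:a\in g^iP\}
\]
is a homomorphism from $\A$ to $\omega^+$, and these maps together separate the elements of $\A$.

Call a partial order $\sqsubseteq$ on $\omega$ \emph{admissible} if $i\sqsubseteq j$ implies $j+1\sqsubseteq i+1$. Its upsets then form a subalgebra $\U(\sqsubseteq)$ of $\omega^+$. Let $\U_1,\dots,\U_4$ be the algebras given by the following admissible linear orders:
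\begin{align*}
L_1&:\ 0<2<4<\dots<5<3<1, & L_3&:\ \dots<4<2<0<1<3<\dots,\\
L_2&:\ 1<3<5<\dots<4<2<0, & L_4&:\ \dots<3<1<0<2<4<\dots.
\end{align*}
Deleting all pairs $i<0$ from $L_3$ and $L_4$ leaves admissible orders, whose algebras we call $\U_3^*$ and $\U_4^*$. The map $a\mapsto\{i:i+1\in a\}$ sends $\U_2$ onto $\U_1$ and $\U_4$ onto $\U_3$ homomorphically.

\begin{lemma}\label{lem:ord}
Every admissible order is contained in one of $L_1,\dots,L_4$.
\end{lemma}

\begin{proof}
Let $K_0$ be the set of integers $d$ such that $i\sqsubset i+d$ for some even $i$, and hence for all sufficiently large even $i$. Define $K_1$ in the same way with odd $i$. By admissibility, an even $d$ lies in $K_0$ if and only if $-d\in K_1$, and the odd members of each $K_\varepsilon$ are closed under change of sign.

The even members of $K_0$ are closed under addition and do not include $0$, so they all have the same sign. Thus the comparabilities within the two parity classes agree either with ``evens increasing, odds decreasing'' or with the reverse. If there were odd numbers $d\in K_0$ and $e\in K_1$, then $K_0$ would contain both $d+e$ and $-d-e$, which is impossible. So all comparabilities between the two classes point the same way. The four resulting cases are $L_1,\dots,L_4$.
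\end{proof}

\begin{lemma}\label{lem:orb}
Let $\VV\subseteq\OC$ be a variety.
\begin{enumerate}[(i)]
\item If the prime filters of members of $\VV$ have no common finite bound on the size of their orbits, then $\VV$ contains $\U_1$ or $\U_3$.
\item If the minimal prime filters have no such bound, then $\VV$ contains $\U_1$, $\U_3^*$ or $\U_4^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, some $\A\in\VV$ has a prime filter $P$ with an infinite orbit. In case (ii) we may take $P$ minimal, since~\eqref{eq:min} is a first-order condition. The $g^iP$ are pairwise distinct, so setting $i\sqsubseteq j$ when $g^iP\subseteq g^jP$ defines an admissible order.

Let $b$ be an upset and let $J\subseteq\omega$ be finite. For $i\in J\cap b$ and $j\in J\setminus b$, choose $a_{ij}\in g^iP\setminus g^jP$. Then $h_P(\bigvee_i\bigwedge_ja_{ij})$ agrees with $b$ on $J$. The value of a term at a vertex depends on only finitely many vertices. Hence every equation of $\A$ holds in $\U(\sqsubseteq)$, and $\U(\sqsubseteq)\in\VV$.

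By Lemma~\ref{lem:ord}, one of $\U_1,\dots,\U_4$ is a subalgebra of $\U(\sqsubseteq)$, which gives (i). In case (ii), $0$ is minimal for $\sqsubseteq$, so one of $\U_1,\U_2,\U_3^*,\U_4^*$ is a subalgebra.
\end{proof}

\begin{lemma}\label{lem:bad}
None of the matrices $\la\U_1,F_0\ra$, $\la\U_3,F_0\ra$, $\la\U_1,\{\top\}\ra$, $\la\U_3^*,\{\top\}\ra$, $\la\U_4^*,\{\top\}\ra$ is bounded.
\end{lemma}

\begin{proof}
Given $n$, let $a$ be the principal upset of $n+1$ and let $b:=a\setminus\{n+1\}$. If $t$ has height at most $n$, then $t(a)$ and $t(b)$ differ at no more than one vertex, and not at $0$. In the last three algebras $0$ is the only minimal vertex, so an upset cannot omit just one non-zero vertex. Hence $a\equiv_nb$ in all five matrices.

On the other hand, $\neg^{n+1}a$ and $\neg^{n+1}b$ differ at $0$. So $F_0$ separates them and, in the last three algebras, $\{\top\}$ separates their joins with $\omega\setminus\{0\}$.
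\end{proof}

\begin{theorem}\label{thm:ock}
Let $\VV\subseteq\OC$ be a variety.
\begin{enumerate}[(i)]
\item $\vdash^\leq_\VV$ is finitely based iff $\VV$ is contained in a Berman variety iff $\VV$ contains neither $\U_1$ nor $\U_3$.
\item $\vdash^\top_\VV$ is finitely based iff it coincides with $\vdash^\top_{\VV\cap\OC^m_n}$ for some $m,n$ iff $\VV$ contains none of $\U_1,\U_3^*,\U_4^*$.
\end{enumerate}
Both properties are decidable from a finite equational basis of $\VV$.
\end{theorem}

\begin{proof}
In each item, the first condition implies the third by Lemmas~\ref{lem:key} and~\ref{lem:bad}. Note also that if the orbit of $P$ has at most $n$ members, then $g^{2m+n}P=g^nP$ for $m=n!$. That equality, in turn, says that $h_P$ maps into the finite algebra
\[
\B^m_n:=\{a\subseteq\omega: \text{for all $i\geq n$, $i\in a$ iff $i+2m\in a$}\}\in\OC^m_n.
\]

(i) The third condition implies the second by Lemma~\ref{lem:orb}(i). Suppose that $\VV\subseteq\OC^m_n$. Then $g^{2m+n}P=g^nP$ for all $P$, so $\VV$ has finite depth. Every subvariety of $\OC^m_n$ is generated by subalgebras of $\B^m_n$, so there are finitely many subvarieties, and each is therefore finitely based. Theorem~\ref{thm:dn} gives the first condition.

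(ii) Assume the third condition. By Lemma~\ref{lem:orb}(ii) there are $m,n$ such that $h_P$ maps into $\B^m_n$ for every minimal $P$. For $\A\in\VV$, the product of these maps has its image $\B$ in $\VV\cap\OC^m_n$, and sends only $\top$ to $\top$. So $\la\A,\{\top\}\ra$ and $\la\B,\{\top\}\ra$ define the same logic, which gives the second condition. The second implies the first by (i) and Theorem~\ref{thm:top}(iii).

Finally, consider an equation with at most $k$ nested negations. Whether it holds at the vertex $i$ depends only on the order induced on $\{i,\dots,i+k\}$. For the four algebras in the statement, this order is, up to a shift, the one obtained for $i=0$, $1$ or $2$. So validity in them is decidable.
\end{proof}

\begin{corollary}\label{cor:int}
No logic between $\vdash^\leq_\DN$ and the logic of $\la\U_1,\{\top\}\ra$ is axiomatized by finitely many multiple-conclusion rules. This applies in particular to $\vdash^\top_\DN$ and $\vdash^\top_\OC$. By contrast, $\vdash^\top_\VV$ is finitely based for every variety $\VV\subseteq\OC^m_n$.
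\end{corollary}

\begin{proof}
In $\U_1$ the filter $\{\top\}$ is prime, so Lemmas~\ref{lem:mc}, \ref{lem:key} and~\ref{lem:bad} give the first statement. The last is part of Theorem~\ref{thm:ock}.
\end{proof}

\begin{example}\label{ex:conv}
Let $\VV\subseteq\OC$ be defined by $\neg\neg x\leq x\lor\neg x$. In $L_3$, each $i$ lies above $i+1$ or above $i+2$, so $\U_3\in\VV$. In $\U_1$, $\U_3^*$ and $\U_4^*$ the inequality fails for $x=\omega\setminus\{0\}$. Thus $\vdash^\top_\VV$ is finitely based and $\vdash^\leq_\VV$ is not.
\end{example}

We can also locate the negative cases listed in~\cite[Table~2]{MR}. An equation is \emph{$\neg$-balanced} if, for each variable $x$, all occurrences of $x$ lie under the same number $d_x$ of negations.

\begin{proposition}\label{prop:bal}
Let $\VV\subseteq\DN$ be defined by $\neg$-balanced equations, and suppose that $\VV$ satisfies no equation $\neg^kx\approx\neg^ky$. Then $\OC\subseteq\VV$. Hence neither $\vdash^\leq_\VV$ nor $\vdash^\top_\VV$ is finitely based.
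\end{proposition}

\begin{proof}
The $0$-generated free algebra of $\VV$ consists of the elements $b_k=\neg^k\bot$, with $b_0\leq b_2\leq\dots\leq b_3\leq b_1$. If some $b_{2i}$ equalled some $b_{2j+1}$, we would have $\neg^k\bot=\neg^k\top$ for large $k$, and $\neg^kx$ would be constant. So parity defines a homomorphism onto the two-element Boolean algebra, which therefore lies in $\VV$.

Under a valuation $v$ in $\omega^+$, the two sides of a balanced equation take at the vertex $i$ their Boolean values for the assignment that makes $x$ true when $i+d_x\in v(x)$. Hence $\omega^+\in\VV$, and so $\OC\subseteq\VV$. Now apply Corollary~\ref{cor:int}.
\end{proof}

\section{Undecidability}
\label{sec:und}

We now show that the decidability in Theorem~\ref{thm:ock} does not extend to $\DN$. For varieties given by a finite generating algebra, in unrestricted finite languages, TFPC and related properties were studied from this point of view in~\cite{NS}. Coding semigroup presentations by unary operators is a familiar method in modal logic~\cite{Kr}. The difficulty here is that we have just one unary operation and no Boolean complement. We overcome it by using an odd cycle, from which terms can extract the sets needed to define several operators.

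We rely on the Adian--Rabin construction, applied to a fixed finitely presented group with $\Sigma^0_1$-complete word problem (see~\cite[\S3]{Mi}), in the following form. \emph{There are a number $r$ and an algorithm that transforms each Turing machine into a finite semigroup presentation, on the generators $0,\dots,r$, of a group $G$ with identity element $0$. The group $G$ is trivial if the machine halts, and infinite otherwise.}

Fix a prime $\ell>2r+3$, and put $H:=\mathbb Z/\ell\mathbb Z$ and $T_j:=\{1,2j+3\}\subseteq H$ for $0\leq j\leq r$. Then:
\begin{equation}\label{eq:T}
T_i\cap(T_j-1)=\emptyset,\qquad\text{and}\qquad T_i=T_j+k\ \text{ only if $i=j$ and $k=0$.}
\end{equation}
The first statement holds by parity. In the second, the only alternative would give $2(i+j+2)=0$ in $H$.

An \emph{action} is a non-empty set $X$ with maps $x\mapsto x\cdot j$ for $0\leq j\leq r$, such that $x\cdot0=x$. Its graph $W_X$ has vertex set $H\cup M\cup\{*\}$, where $M:=X\times\{0,\dots,r\}$, and the following edges:
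\begin{itemize}
\item $h\to h+1$ and $*\to h$, for $h\in H$;
\item $(x,i)\to h$, for $h\in T_i$;
\item $(x,i)\to(x\cdot j,j)$, for $0\leq j\leq r$.
\end{itemize}
Let $\A_X$ consist of the sets of vertices that contain $0\in H$ whenever they meet $M$. This is a subalgebra of $W_X^+$: if $\neg a$ meets $M$, then $1\notin a$, so $0\in\neg a$.

\begin{lemma}\label{lem:terms}
There are terms $c_j(z)$, for $0\leq j\leq r$, with the following properties. Put
\[
N_j(y,z):=\neg(c_j(z)\land y),\qquad f_j(y,z):=c_0(z)\land N_j(N_0(y,z),z).
\]
Then, for every action $X$ and all $a,e\in A_X$:
\begin{enumerate}[(i)]
\item If $e\cap H\neq\{0\}$, then $f_j(a,e)=c_0(e)$.
\item If $e\cap H=\{0\}$, then $(x,i)\in N_j(a,e)$ if and only if $(x\cdot j,j)\notin a$, and
\[
f_j(a,e)=(T_0-1)\cup\{(x,0):(x\cdot j,0)\in a\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\mapsto a\cap H$ is a homomorphism to $H^+$. In $H^+$, the term $\neg^\ell$ is the complement and $\neg^{\ell+1}$ is the rotation by $-1$. So each Boolean combination of rotations is given by a term. In particular, for $h\in H$ there is a term $t_h$ such that $t_h(e)\cap H$ equals $H\setminus\{h+k+1\}$ if $e\cap H=\{k\}$, and equals $H$ if $e\cap H$ is not a singleton.

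Put $d_h:=\neg t_h$. Each vertex outside $H$ has at least two successors in $H$. Hence $d_h(e)$ is exactly $\{h+k\}$ in the first case and $\emptyset$ in the second. Define
\[
c_j:=\neg\Big(\big(\neg\bigvee_{h\in H}d_h\big)\lor\bigvee_{h\in H\setminus T_j}d_h\Big).
\]
If $e\cap H$ is not a singleton, then $c_j(e)=\emptyset$. If $e\cap H=\{k\}$, then $c_j(e)=\neg(H\setminus(T_j+k))$. By~\eqref{eq:T}, this set is $T_j+k-1$ for $k\neq0$, and $(T_j-1)\cup(X\times\{j\})$ for $k=0$.

By~\eqref{eq:T} again, no vertex of $c_0(e)\cap H$ has its successor in $c_j(e)$, so $f_j(a,e)\cap H=c_0(e)\cap H$. For $k=0$, the only successor of $(x,i)$ in $c_j(e)$ is $(x\cdot j,j)$. Both items follow.
\end{proof}

Let $\WW$ be the variety generated by all the algebras $\A_X$. Let $\WW_0$ be its subvariety defined by the equations $f_j\approx f_0$, for $j\leq r$.

\begin{lemma}\label{lem:W0}
$\WW_0$ has TFPC.
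\end{lemma}

\begin{proof}
Let $P$ be a prime filter of $\A\in\WW_0$. We show that the reduction of $\la\A,P\ra$ has at most $2^{\ell+r+2}$ elements. This suffices by Lemma~\ref{lem:tfpc}.

Take a homomorphism $h$ onto $\A$ from a formula algebra with enough variables, and put $T:=h^{-1}(P)$. For finite sets $\Gamma\subseteq T$ and $\Delta$ disjoint from $T$, the inequality $\bigwedge\Gamma\leq\bigvee\Delta$ fails in $\A$. It therefore fails at some vertex of some $\A_X$. Membership of a vertex in the value of a formula is a first-order property of the graph expanded by the values of the variables. Also, an ultraproduct of graphs $W_X$ is the graph of the ultraproduct action. Taking an ultraproduct, we thus obtain an action $X$, a valuation $v$ in $\A_X$ and a vertex $w$ such that $T=v^{-1}(F_w)$.

Let $\B$ be the image of $v$. The matrices $\la\A,P\ra$ and $\la\B,F_w\ra$ have isomorphic reductions, since each is isomorphic to the reduction of the formula matrix with designated set $T$. In particular, $\B/\Lb(F_w)$ satisfies $f_j\approx f_0$. It remains to find at most $\ell+r+2$ vertices such that members of $\B$ that agree on them are $\Lb(F_w)$-related.

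If $w\notin M$, then $H\cup\{w\}$ is closed under successors and will do. The same set works if $w\in M$ and every member of $\B$ contains $H$ or is disjoint from it. Indeed, in that case $w\in\neg a$ if and only if $a\cap H=\emptyset$, so agreement on $H\cup\{w\}$ is again a congruence.

In the remaining case $w=(x_0,i_0)$, and the sets $a\cap H$ with $a\in B$ form a rotation-invariant Boolean algebra with more than two elements. Since $\ell$ is prime, its atoms are singletons. Choose $e\in B$ with $e\cap H=\{0\}$. Let $X_0$ consist of all elements $x_0\cdot j_1\cdots j_k$, for $k\geq 0$.

For $x\in X_0$, Lemma~\ref{lem:terms}(ii) gives a composite $t$ of the maps $N_j(-,e)$ such that membership of $w$ in $t(a)$ determines membership of $(x,0)$ in $a$. So $\Lb(F_w)$-related elements agree at $(x,0)$. Applied to $f_j(a,e)$ and $f_0(a,e)$, this shows that
\[
(x\cdot j,0)\in a\iff(x,0)\in a\qquad(a\in B,\ x\in X_0,\ j\leq r).
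\]
Hence $(x,0)\in a$ if and only if $(x_0,0)\in a$. Replacing $a$ by $N_j(a,e)$, we see that $(x\cdot j,j)\in a$ if and only if $(x_0\cdot j,j)\in a$. Thus two members of $\B$ that agree on
\[
H\cup\{w\}\cup\{(x_0\cdot j,j):j\leq r\}
\]
agree on all vertices reachable from $w$, and so are $\Lb(F_w)$-related.
\end{proof}

\begin{theorem}\label{thm:und}
For a finite set $\Eq$ of equations, let $\VV_\Eq$ be the subvariety of $\DN$ that it defines. Each of the following problems is $\Sigma^0_1$-complete:
\begin{enumerate}[(i)]
\item Given $\Eq$, is $\vdash^\leq_{\VV_\Eq}$ finitely based?
\item Given $\Eq$, is $\vdash^\top_{\VV_\Eq}$ finitely based?
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:top} and Lemma~\ref{lem:tfpc}, each problem asks whether some sentence ``${\equiv_n}={\equiv_{n+1}}$'' follows from a given finite first-order theory. So both are $\Sigma^0_1$.

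By Lemma~\ref{lem:W0}, one such sentence holds in all matrices over $\WW_0$. By compactness there is a finite set $\Eq_0$ of equations of $\WW$ such that $\Eq_0\cup\{f_j\approx f_0:j\leq r\}$ already defines a subvariety of $\DN$ with TFPC. We fix $\Eq_0$ once and for all.

For a non-empty word $u=j_1\dots j_k$, let $f_u(y,z):=f_{j_1}(\dots f_{j_k}(y,z)\dots,z)$. Given a Turing machine, compute the presentation of $G$ described above, and put
\[
\Eq:=\Eq_0\cup\{f_u\approx f_{u'}:\text{$u=u'$ is a defining relation of $G$}\}.
\]
If the machine halts, then $G$ is trivial. The derivation of $j=0$ from the defining relations translates into a derivation of $f_j\approx f_0$ from $\Eq$. So $\VV_\Eq$ has TFPC, and both logics are finitely based.

Otherwise $G$ is infinite. Regard it as an action by right multiplication. By Lemma~\ref{lem:terms}, $\A_G\in\VV_\Eq$. Let $w:=(1_G,0)$, where $1_G$ is the identity of $G$, and let $d:=W_G\setminus\{w\}$. Put
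\[
B:=\{a\in A_G: \text{if $*\in a$, then $d\subseteq a$}\}.
\]
If $*\in\neg a$, then $a$ is disjoint from $H$ and hence from $M$, so $\neg a=\top$. Thus $\B$ is a subalgebra of $\A_G$. A member of $\B$ equals $\top$ exactly when it contains both $*$ and $w$.

Given $n$, choose $x\in G$ such that $(x,0)$ is not reachable from $w$ in at most $n$ steps. Let $e:=\{0\}$ and $b:=\{0,(x,0)\}$, both in $B$. Since $(x,0)$ is not reachable from $*$ at all, $e\equiv_nb$ in $\la\B,\{\top\}\ra$. But if the word $u$ represents $x$, then $f_u(b,e)\lor d=\top$ and $f_u(e,e)\lor d\neq\top$. So $\la\B,\{\top\}\ra$ is not bounded. It is a model of both logics, so neither is finitely based, by Lemma~\ref{lem:key}.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

Table~\ref{tab:sum} collects the criteria obtained. Together with Corollary~\ref{cor:int} and Proposition~\ref{prop:bal}, they settle both entries left open in~\cite[Table~2]{MR}.

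\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Variety $\VV$ & $\vdash^\leq_\VV$ finitely based & $\vdash^\top_\VV$ finitely based & Decidable\\
\hline
finitely based, $\VV\subseteq\DN$ & finite depth & finite depth at $\top$ & no\\
arbitrary, $\VV\subseteq\OC$ & $\U_1,\U_3\notin\VV$ & $\U_1,\U_3^*,\U_4^*\notin\VV$ & yes
\end{tabular}
\smallskip
\caption{Necessary and sufficient conditions. Decidability refers to varieties given by finitely many equations.}
\label{tab:sum}
\end{table}

Theorem~\ref{thm:red} applies to every finitary extension of $\vdash^\leq_\DN$, and hence to other choices of designated elements as well. Two questions remain open here. For assertional logics, we have excluded finite multiple-conclusion calculi only in the interval of Corollary~\ref{cor:int}, and we have no general counterpart of Theorem~\ref{thm:dn}(ii). Also, our results do not address the question of~\cite{MR} about finite non-deterministic matrix semantics.

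\end{document}
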